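\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\ver}{vert}
\DeclareMathOperator{\bound}{bound}
\DeclareMathOperator{\cobound}{cobound}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\hOp}{\widehat{\mathsf{Op}}}
\newcommand{\hBim}{\widehat{\mathsf{Bim}}}
\newcommand{\Sig}{\mathsf{Sig}}
\newcommand{\cU}{\mathcal U}
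\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\sT}{\mathsf T}
\newcommand{\sM}{\mathsf M}
\newcommand{\op}{\mathrm{op}}

\title{The layers of the arity tower for arbitrary operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\"oppl and Weiss described the layers of the arity tower for spaces of maps between $1$-reduced operads. We describe the layers for all $\infty$-operads, with any colours, any nullary and unary operations, and enrichment in any presentably symmetric monoidal $\infty$-category. The description classifies operads as well as maps. It is the simplest case of a stronger statement: the whole passage from arity $k$ to arity $2k$ is governed by infinitesimal bimodules. The bound $2k$ is optimal, already for $1$-reduced operads.
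\end{abstract}

\maketitle

\section{Introduction}

An operad can be studied one arity at a time. Discarding the operations of $X$ with more than $n$ inputs leaves a truncated operad $U_nX$, and the derived mapping space $\Map(X,Y)$ is the limit of the tower
\[ \cdots\to \Map(U_3X,U_3Y)\to\Map(U_2X,U_2Y)\to\Map(U_1X,U_1Y). \]
G\"oppl and Weiss \cite[Thm.~3.1.14, Rem.~3.1.22]{GW} identified its layers for operads in spaces which are \emph{$1$-reduced}: there is one colour, and the spaces of nullary and unary operations are contractible. In that case, extending a map to arity $n$ amounts to choosing a $\Sigma_n$-map $X(n)\to Y(n)$ which is prescribed on a space $\bound_nX$ of decomposable operations, and whose composite to a space $\cobound_nY$ is also prescribed.

The hypothesis excludes the framed little disks, the Swiss cheese operads and most endomorphism operads, and the setting excludes operads in chain complexes or spectra. We remove these restrictions. Let $\cV$ be a presentably symmetric monoidal $\infty$-category, and let $\Op_n$ be the $\infty$-category of $n$-truncated coloured $\infty$-operads enriched in $\cV$.

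Two things have to change. First, $\Sigma_n$-spaces are replaced by \emph{$n$-ary bimodules}, on which the unary operations act at the output and at each input. Second, the coboundary of the target must be formed with the nullary operations of the \emph{source}. For a map $g\colon U_1X\to U_1Y$ and colours $c_0$, $(c_i)_{i\in I}$ of $X$ with $|I|=n$, it is
\[ \cobound_n(g^*Y)(c_I;c_0)=\lim_{K\subsetneq I}\Big[\bigotimes_{i\in I\smallsetminus K}X(\,;c_i),\ Y(gc_K;gc_0)\Big], \]
where $[-,-]$ is the internal hom. The boundary is a colimit over trees with vertices of arity less than $n$. We write $\Map_g$ for the space of maps extending $g$, and $\Sq(u,v)$ for the space of commutative squares from an arrow $u$ to an arrow $v$.

\begin{thmo}[= Theorem \ref{layer}]
Let $n\ge2$. For all $\cV$-operads $X,Y$ and every $g\colon U_1X\to U_1Y$ there is a homotopy pullback square
\[\begin{tikzcd}[column sep=small]
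\Map_g(U_nX,U_nY)\ar[r]\ar[d]&\Map(X(n),g^*Y(n))\ar[d]\\
\Map_g(U_{n-1}X,U_{n-1}Y)\ar[r]&\Sq\big(\bound_nX\to X(n),\ g^*Y(n)\to\cobound_n(g^*Y)\big)
\end{tikzcd}\]
whose right hand column is formed in $n$-ary bimodules. The fibre of $\Op_n\to\Op_{n-1}$ over $Z$ is the $\infty$-category of factorizations of the map $\bound_nZ\to\cobound_nZ$.
\end{thmo}

This is deduced from a statement about many layers at once. An $m$-truncated operad $X$ is an infinitesimal bimodule over $U_jX$. Let $\Phi X$ denote this pair, an object of an $\infty$-category $\Bim_{j,m}$. Let $\Ar^k$ denote the $\infty$-category of arrows which are equivalences in arities $\le k$, and let $L$ be the left adjoint of $U_k\colon\Op_m\to\Op_k$.

\begin{thmo}[= Theorem \ref{range} and Proposition \ref{sharp}]
For $1\le j\le k<m\le k+j$, the functor $X\mapsto\Phi(LU_kX\to X)$ gives a pullback square of $\infty$-categories
\[\begin{tikzcd}
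\Op_m\ar[r]\ar[d,"U_k"']&\Ar^k(\Bim_{j,m})\ar[d,"\mathrm{source}"]\\
\Op_k\ar[r,"\Phi L"]&\Bim_{j,m}.
\end{tikzcd}\]
For operads in spaces this fails whenever $m>k+j$. For $m>2k$ it fails even for $1$-reduced operads in sets.
\end{thmo}

Thus the fibres of $\Map(U_{2k}X,U_{2k}Y)\to\Map(U_kX,U_kY)$ are spaces of bimodule maps under a given bimodule. To our knowledge this is new for $1$-reduced operads too. If $\cV$ is stable, a single obstruction class decides whether a map extends from arity $k$ to arity $2k$ (Corollary \ref{stable}).

The proof rests on two observations about trees. An $m$-truncated operad is determined by its values on trees with at most $m$ maximal edges, where edges ending in a nullary vertex are counted. If $m\le k+j$ and such a tree has a vertex of arity greater than $k$, then all its other vertices have arity at most $j$. An excision argument, by d\'evissage as in \cite[\S4]{GW}, does the rest.

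\smallskip
Boundary and coboundary objects also occur in \cite{FTW} and \cite{He}. Both adjoints of truncation were constructed by Heuts \cite[App.~C]{He} when there are no nullary operations, and by Dubey and Liu \cite{DL} for unital operads. The unital right adjoint was found independently by Krannich and Kupers \cite{KK}. Barkan \cite{Ba} studies the left adjoint for general operads in spaces, in another model. Dubey and Liu ask for an $\infty$-categorical latching and matching description of the unital tower, which the theorems above provide. They also expect that in general a right adjoint exists only once the nullary data are specified; we prove this in Corollary \ref{right}.

Latching and matching descriptions of presheaf categories are given in \cite{HRS} and \cite{KK}, and the latter applies them to right modules over a unital operad. For infinitesimal bimodules, and their different role in delooping theorems, see \cite{DT}. Our model of enriched operads is that of Chu and Haugseng \cite{CH1}. The hulls of \S\ref{trees} extend to all trees a factorization used for closed trees in \cite{GW} and \cite{DL}.

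\section{Trees, operads and bimodules}

From now on categories are $\infty$-categories, and limits, colimits and mapping spaces are derived. We write $\PSh(\cC)$ for presheaves of spaces and $y$ for the Yoneda embedding.

\subsection{Trees and their pieces}\label{trees}

Let $\Omega$ be the category of trees of \cite{MW}. A tree $T$ is a finite poset of \emph{edges}, together with a set of maximal edges called \emph{leaves}. There is a least edge, the \emph{root}, and the edges below any given edge form a chain. The words ``above'' and ``below'' mean $\ge$ and $\le$.

We identify a vertex with its output, so the set $\ver(T)$ of vertices is the set of edges other than leaves. The \emph{inputs} of a vertex are its immediate successors, and their number is its \emph{arity}. A \emph{stump} is a vertex of arity $0$. An edge is \emph{live} if there is a leaf above it, and \emph{dead} otherwise. The \emph{width} of $T$ is the number of its maximal edges, so
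\begin{equation}\label{width}
\operatorname{width}(T)=1+\sum_{x\text{ not a stump}}(\operatorname{arity}(x)-1).
\end{equation}
We write $\eta$ for the tree without vertices and $C_I$ for the corolla with set of leaves $I$.

The operad generated by $T$ has an operation $(e_1,\dots,e_n;e)$, necessarily unique, exactly when the $e_i$ are pairwise incomparable edges above $e$ and every leaf above $e$ is above some $e_i$. It follows that a map of edge sets $f\colon S\to T$ is a morphism of $\Omega$ if and only if
\begin{itemize}
\item[(M1)] it preserves order and incomparability, and
\item[(M2)] every leaf of $T$ above the image of the root of $S$ lies above the image of a leaf of $S$.
\end{itemize}
Such an $f$ induces a pointed map $f^*\colon\ver(T)_+\to\ver(S)_+$. Namely, $f^*a$ is the largest edge $s$ with $f(s)\le a$, if there is one and it is not a leaf, and $f^*a$ is the base point otherwise.

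\begin{defi}
A \emph{piece} of $T$ is a convex subset $P\subset T$ with a least element, together with a choice of leaves for which the inclusion is a morphism. We write $P\le Q$ if $P\to T$ factors through $Q\to T$ in $\Omega$. A \emph{subtree} is a piece in which every vertex has the same inputs as in $T$. The \emph{hull} $H(f)$ of a morphism $f\colon S\to T$ is the convex hull of its image, with the images of the leaves of $S$ as leaves.
\end{defi}

Passing to a piece increases neither the width nor the arity of a vertex. A morphism is \emph{active} if it preserves the root and is bijective on leaves. Active morphisms and inclusions of subtrees form a factorization system, and an active morphism out of $T$ amounts to substituting a tree for each vertex of $T$ \cite{Ko}.

\begin{lem}\label{hull}
Let $f\colon S\to T$ be a morphism.
\begin{enumerate}
\item The hull $H(f)$ is a piece, and $f$ factors through a piece $P$ if and only if $H(f)\le P$.
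\item The trees $H(f)$ and $S$ have the same width.
\item If a vertex $a$ of $H(f)$ has $q\ge1$ inputs in $H(f)$, then $f^*a$ is a vertex of $S$ of arity at least $q$.
\end{enumerate}
\end{lem}

\begin{proof}
By (M1), $f$ maps the maximal edges of $S$ bijectively to those of $H(f)$. This gives (2). Condition (M2) is obvious for $S\to H(f)$, and for $H(f)\to T$ it is the same as for $f$. If $f$ factors through $P$, then by convexity $S\to P$ has the same hull as $f$. This gives (1).

For (3), let $s$ be the largest edge with $f(s)\le a$. Each input $e$ of $a$ in $H(f)$ lies below some $f(t)$. By (M1) we have $t>s$, so $t$ is above an input $s'$ of $s$. Now $f(s')$ is comparable with $e$ and is not below $a$, so $f(s')\ge e$. Different edges $e$ therefore give different inputs $s'$.
\end{proof}

\subsection{Enriched operads and infinitesimal bimodules}

Fix a small symmetric monoidal category $\cU$, and give $\PSh(\cU)$ the Day convolution. Let $\cV\subset\PSh(\cU)$ consist of the objects which are local for a set $W$ of maps. Assume that local equivalences are preserved by tensoring with any object. Then the reflection $\ell\colon\PSh(\cU)\to\cV$ is symmetric monoidal, and $[w,v]\in\cV$ whenever $v\in\cV$. Every presentably symmetric monoidal category arises in this way, with $\cU$ its $\kappa$-compact objects for a large $\kappa$. For spaces take $\cU=*$ and $W=\emptyset$.

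Let $\Omega^\cU\to\Omega$ be the cartesian fibration whose objects are trees with a label $u_a\in\cU$ at each vertex $a$. Pullback along $f$ is given by $(f^*u)_x=\bigotimes_{f^*a=x}u_a$.

\begin{defi}
For $1\le m\le\infty$ let $\sT_m\subset\Omega^\cU$ be the full subcategory of labelled trees with all arities $\le m$.

For $1\le j\le m$ let $\sM_{j,m}$ be the category of pairs $(t,a)$, where $t\in\sT_m$ lies over $T$, where $a\in\ver(T)_+$, and where all vertices other than $a$ have arity $\le j$. We call $a$ the \emph{mark}, and call the pair \emph{unmarked} if $a$ is the base point. Morphisms $(s,a)\to(t,b)$ are the morphisms $s\to t$ whose underlying map $f$ has $f^*b=a$.
\end{defi}

If $t$ is an object of either category and $P$ is a piece of the underlying tree $T$, there is a cartesian lift $t|P\to t$ in the same category. This remains true in the full subcategories of trees of bounded width.

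\begin{lem}\label{pieces}
In any of these categories, let $\mathcal P$ be a downward closed set of pieces of $T$. Then $\colim_{P\in\mathcal P}y(t|P)\to y(t)$ is the inclusion of the subpresheaf of those maps whose hull lies in $\mathcal P$.
\end{lem}

\begin{proof}
The space $\Map(s,t|P)$ is the union of the components of $\Map(s,t)$ whose underlying map $f$ factors through $P$. So the fibre over a point lying over $f$ is the classifying space of $\{P\in\mathcal P: H(f)\le P\}$. This poset has a least element if $H(f)\in\mathcal P$, and is empty otherwise.
\end{proof}

A presheaf $X$ on one of these categories is \emph{Segal} if, for each $t$, it exhibits $X(t)$ as the limit of the spaces $X(t|P)$, where $P$ runs over the subtrees which are edges or corollas. We call $X(\eta)$ the space of \emph{colours}. A \emph{signature} $c=(c_I;c_0)$ of arity $|I|$ is a colouring of the edges of $C_I$. The fibre of $X(C_I,u)\to X(\eta)^I\times X(\eta)$ over $c$ is a presheaf in $u$, which we denote by $X(c)\in\PSh(\cU)$.

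\begin{defi}
Let $\hOp_m$ and $\hBim_{j,m}$ be the categories of Segal presheaves on $\sT_m$ and on $\sM_{j,m}$. Let $\Op_m$ and $\Bim_{j,m}$ be the full subcategories of \emph{$\cV$-valued} objects, those for which all the objects $X(c)$ lie in $\cV$. Restriction along $\sT_k\subset\sT_m$ is written $U_k$. Restriction along the forgetful functor $\sM_{j,m}\to\sT_m$ is written $\Phi$.
\end{defi}

The category $\Op_\infty$ is the dendroidal model of $\cV$-operads from \cite[\S\S2, 4]{CH1}, and for spaces it is that of \cite{CM}. Completeness in the sense of Rezk is a condition on $U_1X$, so all our results restrict to complete objects. Since $\sT_\infty$ is the union of the $\sT_m$, we have $\Op_\infty\simeq\lim_m\Op_m$.

An object of $\Bim_{j,m}$ consists of a $j$-truncated operad $A$, its restriction to unmarked trees, and an $m$-truncated \emph{infinitesimal bimodule} $M$ over $A$, whose components $M(c)$ come from the marked corollas. We write $\hBim_m(A)$ for the fibre of $\hBim_{j,m}\to\hOp_j$ over $A$, and $\Bim_m(A)$ for its full subcategory of $\cV$-valued bimodules.

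\subsection{Free constructions}

We use the following standard gluing principle (see \cite[\S A.8]{HA}). Let $i\colon\cC_0\to\cC$ be a \emph{sieve}, that is, a full subcategory which receives no morphism from its complement $\cC_1$. Then $\PSh(\cC)$ is the category of triples
\begin{equation}\label{glue}
M_0\in\PSh(\cC_0),\qquad M_1\in\PSh(\cC_1),\qquad M_1\to(i_*M_0)|\cC_1 .
\end{equation}

The unmarked trees form a sieve in $\sM_{j,m}$. Deleting the mark of a marked tree $t$ leaves a subtree below it and a subtree above each input. A map from an unmarked tree to $t$ factors through exactly one of these. So the right Kan extension of $A\in\hOp_j$ has as its value at $t$ the product of the values of $A$ on these subtrees. Let $\cD_A$ be the category of elements of this presheaf on marked trees. Its objects are marked trees decorated by $A$ away from the mark.

By \eqref{glue}, presheaves on $\sM_{j,m}$ extending $A$ are the same as presheaves on $\cD_A$. The Segal condition says precisely that the \emph{core maps}, the inclusions of the corolla at the mark, are sent to equivalences. Therefore
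\[ \hBim_m(A)\simeq\PSh(\cH_A),\qquad \cH_A:=\cD_A[(\text{core maps})^{-1}]. \]
A map $g\colon A\to A'$ induces a functor $\cH_A\to\cH_{A'}$ and a restriction $g^*$, with $(g^*N)(c)=N(gc)$. The space of maps $(A,M)\to(A',N)$ over $g$ is $\Map(M,g^*N)$.

Let $\Sig$ be the groupoid of signatures of arity $\le m$. Taking components is restriction along an essentially surjective functor $\Sig\times\cU\to\cH_A$. So it is a conservative functor
\[ \omega\colon\hBim_m(A)\to\Fun(\Sig,\PSh(\cU)) \]
which preserves limits and colimits. To compute its left adjoint, call a morphism of $\sM_{j,m}$ \emph{rigid} if its source is unmarked, or if it maps the marked corolla of the source isomorphically onto that of the target (on underlying trees). Let $\sM^{\rm rig}_{j,m}$ be the subcategory of rigid morphisms. Among rigid maps of decorated trees, the core maps are coreflections onto the subcategory $\Sig\times\cU$ of corollas. Hence Segal presheaves on $\sM^{\rm rig}_{j,m}$ extending $A$ are the same as functors $\Sig\to\PSh(\cU)$, and $\omega$ is restriction to $\sM^{\rm rig}_{j,m}$.

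The next argument is the usual one for free Segal objects; compare \cite{CH2} and \cite{DL}.

\begin{lem}\label{kan}
Let $i$ be one of the inclusions $\sT_k\subset\sT_m$ and $\sM^{\rm rig}_{j,m}\subset\sM_{j,m}$. If $Z$ is Segal, then so is $i_!Z$. It agrees with $Z$ on $\sT_k$ in the first case and on unmarked trees in the second. For a signature $c=(c_I;c_0)$,
\begin{equation}\label{free}
(i_!Z)(c)\simeq\colim_{C_I\to S}\ \colim_{c'}\ \bigotimes_{x\in\ver(S)}Z(c'_x).
\end{equation}
Here $S$ runs over the opposite of the category of unlabelled trees of the smaller category with an active map from $C_I$. The variable $c'$ runs over the space of colourings of $S$ extending $c$, and $c'_x$ is the signature at $x$.
\end{lem}

\begin{proof}
The space $(i_!Z)(t)$ is the colimit of $Z(s)$ over the opposite of the comma category of maps $t\to i(s)$. Factoring such a map as an active map followed by the cartesian inclusion of a subtree gives a right adjoint to the inclusion of the full subcategory $\Act(t)$ of active maps. So we may restrict the colimit to $\Act(t)^\op$. If $t$ lies in $\sT_k$, respectively is unmarked, then the identity is initial in $\Act(t)$, and $(i_!Z)(t)=Z(t)$.

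Let $t_x$ be the corolla of $t$ at the vertex $x$. Substitution of trees gives an equivalence $\Act(t)\simeq\prod_x\Act(t_x)$, because labels, arity bounds and rigidity are all specified vertex by vertex. If $s$ corresponds to $(s_x)$, the fibre of $Z(s)$ over a colouring of the edges of $t$ is the product of the corresponding fibres of the $Z(s_x)$. Colimits of spaces commute with passage to fibres, and with products in each variable. So $i_!Z$ is Segal.

Finally let $t=(C_I,u)$. Forgetting labels is a cartesian fibration on $\Act(t)$, so the colimit can be formed over the labels first. For fixed $S$ and $c'$ it is the colimit of $\prod_xZ(c'_x)(u_x)$ over all maps $u\to\bigotimes_xu_x$. This is the value at $u$ of the Day convolution.
\end{proof}

So the left adjoint of $\omega$ is computed by \eqref{free}. For a signature $c$ and $w\in\PSh(\cU)$ let $F_c(w)$ be the free bimodule on $w$ placed at $c$. It satisfies $\Map(F_c(w),M)\simeq\Map(w,M(c))$. The representable presheaves on $\cH_A$ are the $F_c(y(u))$.

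\begin{lem}\label{reflect}
The inclusion $\Bim_m(A)\subset\hBim_m(A)$ has a left adjoint $\ell$, and $(\ell M)(c)\simeq\ell(M(c))$.
\end{lem}

\begin{proof}
The $\cV$-valued bimodules are those which are local for the maps $F_c(w)$ with $w\in W$, so the left adjoint exists. By \eqref{free}, every component of such a map is a colimit of maps $w\otimes\mathrm{id}$, hence a local equivalence in $\PSh(\cU)$. Since $\omega$ preserves colimits, the componentwise local equivalences form a strongly saturated class. This class therefore contains each unit $M\to\ell M$ \cite[Prop.~5.5.4.15]{HTT}.
\end{proof}

\section{The tower and its layers}

\subsection{A range of arities}

Throughout this subsection $1\le j\le k<m\le k+j$. A tree is \emph{small} if all its vertices have arity $\le k$. A map of presheaves is a \emph{$k$-equivalence} if it is an equivalence on all small trees. For Segal presheaves it is enough to check this on $\eta$ and on small corollas. We write $\Ar^k$ for the full subcategory of $k$-equivalences in an arrow category. The following theorem is proved in section~\ref{exc}.

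\begin{thm}\label{lift}
Let $X\in\hOp_m$.
\begin{enumerate}
\item Every $k$-equivalence $\Phi X\to M$ in $\hBim_{j,m}$ is the image of a $k$-equivalence $X\to X'$ in $\hOp_m$.
\item For every $k$-equivalence $X\to X'$ and every $Y\in\hOp_m$, the map
\[ \Map(X',Y)\to\Map(X,Y)\times_{\Map(\Phi X,\Phi Y)}\Map(\Phi X',\Phi Y) \]
is an equivalence.
\end{enumerate}
\end{thm}

In (1) we have $X'(c)\simeq M(c)$, so $X'$ is $\cV$-valued if $M$ is.

\begin{lem}\label{left}
The functor $U_k\colon\Op_m\to\Op_k$ has a fully faithful left adjoint $L$. The object $(LZ)(c)$ is given by \eqref{free}, evaluated in $\cV$.
\end{lem}

\begin{proof}
For $Z\in\Op_k$ let $X=i_!Z\in\hOp_m$. By Lemma \ref{reflect}, the map $\Phi X\to\ell\Phi X$ is a $k$-equivalence. Lift it to a $k$-equivalence $X\to LZ$. Then $LZ$ is $\cV$-valued, it has the stated components, and $U_kLZ\simeq Z$. Let $Y\in\Op_m$. The map $\Map(\ell\Phi X,\Phi Y)\to\Map(\Phi X,\Phi Y)$ is an equivalence on the fibre over each $g\colon U_jZ\to U_jY$, because $g^*\Phi Y$ is $\cV$-valued. Theorem \ref{lift}(2) now gives $\Map(LZ,Y)\simeq\Map(X,Y)\simeq\Map(Z,U_kY)$.
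\end{proof}

\begin{thm}\label{range}
The functor $X\mapsto\Phi(LU_kX\to X)$ and the functor $U_k$ induce an equivalence
\[ \Op_m\simeq\Op_k\times_{\Bim_{j,m}}\Ar^k(\Bim_{j,m}), \]
where the pullback is formed along $\Phi L$ and the source functor. For $X,Y\in\Op_m$ and $g\colon U_jX\to U_jY$ there is a pullback square
\begin{equation}\label{square}
\begin{tikzcd}
\Map_g(X,Y)\ar[r]\ar[d]&\Map_{\Bim_m(U_jX)}(\Phi X,g^*\Phi Y)\ar[d]\\
\Map_g(U_kX,U_kY)\ar[r]&\Map_{\Bim_m(U_jX)}(\Phi LU_kX,g^*\Phi Y).
\end{tikzcd}
\end{equation}
\end{thm}

\begin{proof}
A map $LZ\to X$ is a $k$-equivalence exactly when its adjoint $Z\to U_kX$ is an equivalence. Hence $\Op_m\simeq\Op_k\times_{\Op_m}\Ar^k(\Op_m)$. The functor
\[ \Ar^k(\Op_m)\to\Op_m\times_{\Bim_{j,m}}\Ar^k(\Bim_{j,m}) \]
is essentially surjective by Theorem \ref{lift}(1) and fully faithful by Theorem \ref{lift}(2). Together these give the equivalence. For \eqref{square}, apply Theorem \ref{lift}(2) to $LU_kX\to X$ and take fibres over $g$.
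\end{proof}

\subsection{Boundaries and coboundaries}

Now take $j=1$, $k=n-1$ and $m=n$, where $n\ge2$. Let $A\in\Op_1$. This is a $\cV$-category of unary operations $A(c_1;c_0)$, together with a module of nullary operations $A(\,;c_0)$.

\begin{lem}
For signatures $c=(c_I;c_0)$ and $d=(d_J;d_0)$,
\begin{equation}\label{hom}
F_c(w)(d)\simeq\coprod_{\varphi\colon J\hookrightarrow I}w\otimes A(c_0;d_0)\otimes\bigotimes_{i\in J}A(d_i;c_{\varphi(i)})\otimes\bigotimes_{i\notin\varphi(J)}A(\,;c_i).
\end{equation}
\end{lem}

\begin{proof}
In \eqref{free}, all unmarked vertices of $S$ now have arity $\le1$. So $S$ determines an injection $\varphi$ from $J$ to the set of inputs of the mark. Call $S$ \emph{normal} if it has just one unary vertex below the mark, just one unary vertex on each input in the image of $\varphi$, and just a stump on each other input. The normal trees form a groupoid, equivalent to the groupoid of such injections. Each $S$ receives a unique rigid map under $C_J$ from the normal tree with the same injection. Hence the normal trees are coreflective, and we may restrict the colimit to them. This gives \eqref{hom}.
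\end{proof}

The injection $\varphi$ is compatible with composition in $\cH_A$, since it comes from a functor on $\cD_A$ which inverts the core maps. In particular, the objects of arity less than $n$ form a sieve $i\colon\cH_{<n}\to\cH_A$. Let $\cH_n$ be its complement.

\begin{defi}
The category $\Mod_n(A)$ of \emph{$n$-ary bimodules} consists of the $\cV$-valued presheaves on $\cH_n$. For $M\in\Bim_n(A)$ let $M_{<n}$ and $M(n)$ be its restrictions to $\cH_{<n}$ and $\cH_n$, and put
\[ \cobound_nM:=(i_*M_{<n})|\cH_n. \]
For $Z\in\Op_{n-1}$ put $\bound_nZ:=(\Phi LZ)(n)$ and $\cobound_nZ:=\cobound_n\Phi LZ$.
\end{defi}

For an operad $X$ we abbreviate $\bound_nU_{n-1}X$ to $\bound_nX$, and we omit $\Phi$ and $U_n$ from $X(n)$, $g^*Y(n)$ and $\cobound_n(g^*Y)$.

Between objects of $\cH_n$ only bijections $\varphi$ occur in \eqref{hom}, so no nullary operations occur. An $n$-ary bimodule is thus a $\Sigma_n$-equivariant family of objects $M(c)$ with coherent actions of the unary operations at the output and at the inputs. For example, let $\cV$ be spaces and let $A$ be complete, with category $\cC$ of unary operations. Reading off the colours at the mark gives a functor $\cH_n\to(\cC^n)_{h\Sigma_n}\times\cC^\op$, which is an equivalence by \eqref{hom}.

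\begin{prop}\label{formulas}
Let $c=(c_I;c_0)$ with $|I|=n$. Then, in $\cV$,
\begin{align*}
(\bound_nZ)(c)&\simeq\colim_S\ \colim_{c'}\ \bigotimes_{x\in\ver(S)}Z(c'_x),\\
(\cobound_nM)(c)&\simeq\lim_{K\subsetneq I}\Big[\bigotimes_{i\in I\smallsetminus K}A(\,;c_i),\ M(c_K;c_0)\Big].
\end{align*}
Here $S$ runs over the trees with set of leaves $I$ and with all arities between $1$ and $n-1$, and $c'$ is as in Lemma \ref{kan}. The maps in the limit insert nullary operations.
\end{prop}

\begin{proof}
The hull of an active map $C_I\to S$ is $S$ with its dead edges removed. By Lemma \ref{hull}, passing to it is a coreflection onto the trees without stumps. So the first formula follows from Lemma \ref{left}.

For $K\subset I$ let $G_K\subset F_c(y(u))$ be the sub-bimodule formed by the summands of \eqref{hom} with $\varphi(J)\subset K$. The part of $F_c(y(u))$ of arity less than $n$ is the union of the $G_K$ with $K\ne I$. Since $G_K\cap G_{K'}=G_{K\cap K'}$, this union is their colimit. Hence
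\[ (\cobound_nM)(c)(u)\simeq\lim_{K\subsetneq I}\Map(G_K,M). \]
Put $w=y(u)\otimes\bigotimes_{i\notin K}A(\,;c_i)$. Identity operations give a map from $w$ to the summand of $G_K(c_K;c_0)$ indexed by $K\subset I$, and so a map $F_{(c_K;c_0)}(w)\to G_K$. The actions on free bimodules are given by grafting. So under \eqref{hom} this map takes the summand indexed by $J\hookrightarrow K$ identically to the summand indexed by $J\hookrightarrow K\subset I$. It is therefore an equivalence, and $\Map(G_K,M)\simeq\Map(w,M(c_K;c_0))$, naturally in $u$. This is the second formula. In particular $\cobound_nM$ is $\cV$-valued.
\end{proof}

\begin{thm}\label{layer}
Let $n\ge2$.
\begin{enumerate}
\item The fibre of $\Op_n\to\Op_{n-1}$ over $Z$ is equivalent to the category of factorizations $\bound_nZ\to E\to\cobound_nZ$ of the canonical map in $\Mod_n(U_1Z)$.
\item For $X,Y\in\Op_n$ and $g\colon U_1X\to U_1Y$ there is a pullback square
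\[\begin{tikzcd}[column sep=tiny]
\Map_g(X,Y)\ar[r]\ar[d]&\Map(X(n),g^*Y(n))\ar[d]\\
\Map_g(U_{n-1}X,U_{n-1}Y)\ar[r]&\Sq\big(\bound_nX\to X(n),\,g^*Y(n)\to\cobound_n(g^*Y)\big)
\end{tikzcd}\]
whose right hand column is formed in $\Mod_n(U_1X)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{range}, the fibre in (1) is the category of $(n-1)$-equivalences out of $\Phi LZ$ in $\Bim_n(U_1Z)$. By \eqref{glue} for the sieve $\cH_{<n}$, this is the category of factorizations.

For (2) put $B=\Phi LU_{n-1}X$, $M=\Phi X$, $N=g^*\Phi Y$ and $R=\cobound_nN$. By \eqref{glue}, and since $B_{<n}\simeq M_{<n}$,
\begin{align*}
\Map(M,N)&\simeq\Map(M_{<n},N_{<n})\times_{\Map(M(n),R)}\Map(M(n),N(n)),\\
\Map(B,N)&\simeq\Map(M_{<n},N_{<n})\times_{\Map(B(n),R)}\Map(B(n),N(n))\\
&\simeq\Map(M_{<n},N_{<n})\times_{\Map(M(n),R)}\Sq\big(B(n)\to M(n),\,N(n)\to R\big).
\end{align*}
So the right hand column of \eqref{square} is a base change of the right hand column in (2).
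\end{proof}

\begin{rema}
For $1$-reduced operads in spaces, $\Map(U_1X,U_1Y)$ is contractible and $\cH_n\simeq B\Sigma_n$. Such operads invert the maps which close all leaves of a tree with stumps, so their mapping spaces may be computed on closed trees. Proposition \ref{formulas} then gives the boundary and coboundary of \cite{GW}, and Theorem \ref{layer}(2) is the main theorem of that paper in the form \cite[Rem.~3.1.22]{GW}.
\end{rema}

\section{Excision for marked trees}\label{exc}

\subsection{Reduction to bounded width}

\begin{prop}\label{narrow}
Let $\cT$ be $\sT_m$ or $\sM_{j,m}$, and let $i\colon\cT'\to\cT$ be the full subcategory of trees of width $\le m$. Then $i^*$ induces an equivalence between the categories of Segal presheaves.
\end{prop}

\begin{proof}
It suffices to show that $i_*$ preserves Segal presheaves. Indeed $i^*i_*\simeq\mathrm{id}$, and for Segal $Y$ the unit $Y\to i_*i^*Y$ is then a map of Segal presheaves which is an equivalence on $\eta$ and on all corollas.

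Let $t\in\cT$ lie over $T$, and let $e$ be an edge. Consider the pieces
\[ T_e=\{x: x\ge e\},\qquad T^e=\{x: x\not> e\},\qquad \langle e\rangle=\{e\}. \]
Their leaves are inherited from $T$, except that in $T^e$ and $\langle e\rangle$ we make $e$ a leaf if it is live and a stump if it is dead. Define the \emph{cut map}
\[ \gamma(t,e)\colon\ y(t|T^e)\amalg_{y(t|\langle e\rangle)}y(t|T_e)\longrightarrow y(t). \]

\emph{Step 1. Segal presheaves on $\cT$ or $\cT'$ are local for cut maps.} If $e$ is live, the three pieces are subtrees and this is the usual grafting condition. If $e$ is dead, let $T^\circ$ be the subtree obtained from $T^e$ by making $e$ a leaf. For Segal $X$ we have $X(t|T^e)\simeq X(t|T^\circ)\times_{X(\eta)}X(t|\langle e\rangle)$. Hence
\[ X(t|T^e)\times_{X(t|\langle e\rangle)}X(t|T_e)\simeq X(t|T^\circ)\times_{X(\eta)}X(t|T_e)\simeq X(t). \]

\emph{Step 2. For a piece $P$, the base change of $\gamma(t,e)$ along $y(t|P)\to y(t)$ is $\gamma(t|P,e)$ if $e\in P$, and is an equivalence otherwise.} All leaves of $T_e$, $T^e$ and $\langle e\rangle$ are live in $T$. By (M1) and (M2) it follows that a morphism to $T$ factors through one of these pieces as soon as its edges land there. The same holds with $P$ in place of $T$, which settles the case $e\in P$. If $e\notin P$, then by convexity $P$ is contained in one of $T_e$ and $T^e$ and is disjoint from the other.

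\emph{Step 3. If $Z$ is Segal on $\cT'$, then $i_*Z$ is local for all cut maps.} By Lemmas \ref{hull}(2) and \ref{pieces}, $i^*y(t)$ is the colimit of the representables $y(t|P)$ over the pieces $P$ of width $\le m$. Colimits of presheaves are universal. So by Step 2, $i^*\gamma(t,e)$ is a colimit of equivalences and of cut maps of $\cT'$. Now apply Step 1.

\emph{Step 4. The presheaf $Y=i_*Z$ is Segal.} We use induction on the number of edges of $T$. If every edge is the root or is maximal, then $T$ has width $\le m$, and the Segal condition at $t$ is inherited from $Z$. Otherwise choose an edge $e$ which is neither. By induction $Y$ satisfies the Segal condition at $t|T^e$ and at $t|T_e$. The calculation in Step 1 then identifies the Segal condition at $t$ with locality for $\gamma(t,e)$, which holds by Step 3.
\end{proof}

\subsection{D\'evissage}

Assume $1\le j\le k<m\le k+j$. Let $\sT'\subset\sT_m$ and $\sM'\subset\sM_{j,m}$ consist of the trees of width $\le m$, and let $\pi\colon\sM'\to\sT'$ forget the mark. By Proposition \ref{narrow} we may replace $\Phi$ by $\pi^*$.

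Suppose that a tree of width $\le m$ has a vertex of arity greater than $k$. By \eqref{width}, every other vertex has arity at most $m-k\le j$. So \emph{every object of $\sT'$ which is not small lies in the image of $\pi$}. Also, since $j\le k$, \emph{a vertex of arity greater than $k$ in an object of $\sM'$ must be the mark}.

\begin{lem}\label{excision}
Let $M\to M'$ be a $k$-equivalence in $\PSh(\sM')$. Then $\pi_!M\to\pi_!M'$ is a $k$-equivalence, and the following square of units is a pushout:
\[\begin{tikzcd}
M\ar[r]\ar[d]&\pi^*\pi_!M\ar[d]\\
M'\ar[r]&\pi^*\pi_!M'.
\end{tikzcd}\]
\end{lem}

\begin{proof}
For $t$ in $\sM'$ or $\sT'$ let $\partial t\subset y(t)$ consist of the maps with small hull. By Lemma \ref{pieces}, $\partial t$ is the colimit of the $y(t|P)$ over the small pieces $P$. By Lemma \ref{hull}(3), every map out of a small tree has small hull. So $\partial t\to y(t)$ is a $k$-equivalence.

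We first prove the lemma for these maps, with $t\in\sM'$. The colimit description gives $\pi_!\partial t\simeq\partial(\pi t)$, which proves the first assertion. At $s\in\sM'$ the square of units is
\[\begin{tikzcd}
(\partial t)(s)\ar[r]\ar[d]&(\partial(\pi t))(\pi s)\ar[d]\\
\Map(s,t)\ar[r]&\Map(\pi s,\pi t).
\end{tikzcd}\]
All four maps are inclusions of unions of components, and the upper left corner is the intersection of its two neighbours. So it is enough to show that a map $\pi s\to\pi t$ whose hull is not small respects the marks. Let $f$ be the underlying map of trees, and let $a$ be a vertex of $H(f)$ of arity greater than $k$. Then $a$ has arity greater than $k$ in $t$, so it is the mark of $t$. By Lemma \ref{hull}(3), $f^*a$ has arity greater than $k$, so it is the mark of $s$, as required.

The functors $\pi_!$ and $\pi^*$ preserve colimits. So the class of maps satisfying the conclusion of the lemma is saturated: it contains the equivalences, and is closed under composition, cobase change and colimits of arrows. It remains to show that every $k$-equivalence $M\to M'$ lies in the saturated class generated by the maps $\partial t\to y(t)$.

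By \cite[Prop.~5.5.5.7]{HTT} there is a factorization $M\to M''\to M'$, with the first map in that class and the second right orthogonal to all $\partial t\to y(t)$. The first map is a $k$-equivalence, hence so is the second. Since $\partial t$ is a colimit of small trees, $\Map(\partial t,M'')\to\Map(\partial t,M')$ is an equivalence. By orthogonality, $M''(t)\to M'(t)$ is an equivalence for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Let $X$ be Segal on $\sT'$, and let $\pi^*X\to M$ be a $k$-equivalence of Segal presheaves on $\sM'$. Form the pushout of presheaves
\[ X':=X\amalg_{\pi_!\pi^*X}\pi_!M. \]
By Lemma \ref{excision} and the triangle identity, $X\to X'$ is a $k$-equivalence and
\[ \pi^*X'\simeq\pi^*X\amalg_{\pi^*\pi_!\pi^*X}\big(\pi^*\pi_!\pi^*X\amalg_{\pi^*X}M\big)\simeq M \]
under $\pi^*X$. At a small tree, the Segal condition for $X'$ is that for $X$. Any other tree is of the form $\pi t$, and there the Segal condition is that for $M$ at $t$. So $X'$ is Segal, which proves (1).

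The map $X\to X'$ has the universal property in (2) by construction. Given any $k$-equivalence $X\to X''$ of Segal presheaves, carry out the construction with $M=\pi^*X''$. The resulting map $X'\to X''$ under $X$ is an equivalence on small trees and on the image of $\pi$, and therefore everywhere. This proves (2).
\end{proof}

\section{Applications}

\subsection{The range is optimal}

The functors $\Phi$ are defined for all $j\le m$. For operads in spaces, $L=i_!$ is defined for all $k\le m$ by Lemma \ref{kan}. So the statement of Theorem \ref{range} makes sense for all $j\le k<m$.

\begin{prop}\label{sharp}
Let $\cV$ be spaces and $1\le j\le k$. If $m>k+j$, there are operads $X,Y$ in sets for which \eqref{square} is not a pullback. If $m>2k$, they can be chosen $1$-reduced. In both cases the functor in Theorem \ref{range} is not fully faithful.
\end{prop}

\begin{proof}
Nerves of operads in sets are presheaves of sets, so maps between them are strict maps. It suffices to find a $k$-equivalence $X_0\to X$, an operad map $X_0\to Y$, and a bimodule map $h\colon\Phi X\to\Phi Y$ under $\Phi X_0$ which is not a map of $m$-truncated operads. Indeed, $LU_kX\to X$ factors through $X_0$, so $h$ defines a point of the pullback in \eqref{square} which does not come from $\Map_g(X,Y)$. This point also defines a morphism in the pullback category of Theorem \ref{range}.

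For the first claim let $X=Y$ be the free operad on an operation $x$ of arity $k+1$ and an operation $z$ of arity $j+1$. Let $X_0$ be generated by the operations of arity $\le k$. The operad $U_jX$ is trivial, so bimodules over it are just symmetric sequences. The operation $x\circ_1z$ has arity $k+j+1\le m$, and its orbit under the symmetric group is free and disjoint from $X_0$. Let $h$ be the equivariant map which sends $x\circ_1z$ to $x\circ_2z$ and is the identity off this orbit. It fixes $x$ and $z$, so it is not an operad map.

For the second claim let $N$ be a contravariant functor from finite pointed sets to abelian groups. The groups $N(I_+)$ form an operad with identity $0$ and composition
\[ a\circ_ib=p^*a+q^*b\qquad(a\in N(I_+),\ b\in N(J_+)). \]
Here $p\colon((I\smallsetminus i)\sqcup J)_+\to I_+$ collapses $J$ to $i$, and $q\colon((I\smallsetminus i)\sqcup J)_+\to J_+$ collapses $I\smallsetminus i$ to the base point. The zero functor gives the commutative operad, which we take as $X_0$. It acts on $N$ through the maps $p^*$ and $q^*$.

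Let $X$ come from $N(I_+)=\Lambda^{k+1}(\mathbb Z^I)$, where $\mathbb Z^I$ is the group of functions on $I_+$ vanishing at the base point. Let $Y$ come from the reduced free abelian group $\mathbb Z[N]/\mathbb Z[0]$. Both functors vanish for $|I|\le k$, so both operads are $1$-reduced and $X_0\to X$ is a $k$-equivalence. The map $h(a)=[a]$ is natural and preserves $0$, so it is a bimodule map under $X_0$.

Take $a\ne0$ of arity $k+1$ and consider $a\circ_1a$, of arity $2k+1$. The maps $p$ and $q$ have sections, so $p^*a$ and $q^*a$ are nonzero. Therefore $[p^*a+q^*a]\ne[p^*a]+[q^*a]$, and $h$ is not an operad map.
\end{proof}

\subsection{Right adjoints of truncation}

For $m>k\ge1$ the functor $U_k\colon\Op_m\to\Op_k$ has no right adjoint in general. For operads in spaces, the tree obtained by grafting a stump onto a corolla with $k+1$ leaves represents the pushout of the two corollas over $\eta$. Its truncation has a $k$-ary operation which is missing from the pushout of the truncations.

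The remedy is to restrict the morphisms. Let $\Op^\flat_m\subset\Op_m$ be the wide subcategory of maps $f$ for which $X(\,;c)\to Y(\,;fc)$ is an equivalence for every colour $c$. It contains all maps between unital operads, and all maps between operads without nullary operations.

\begin{cor}\label{right}
For $1\le k<m\le\infty$ the functor $U_k\colon\Op^\flat_m\to\Op^\flat_k$ has a fully faithful right adjoint.
\end{cor}

\begin{proof}
By composing, and passing to the limit if $m=\infty$, we reduce to $k=n-1$ and $m=n$. For $Z\in\Op_{n-1}$, Theorem \ref{layer}(1) gives an extension $Y$ of $Z$ for which $Y(n)\to\cobound_nZ$ is an equivalence. For any $g\colon U_1X\to U_1Z$ we have a factorization
\[ g^*Y(n)\xrightarrow{\ \simeq\ }g^*\cobound_nZ\longrightarrow\cobound_n(g^*Y). \]
In terms of Proposition \ref{formulas}, the second map is precomposition with tensor products of the maps $X(\,;c_i)\to Z(\,;gc_i)$. It is an equivalence if $g$ lies in $\Op_1^\flat$. Then the right hand column in Theorem \ref{layer}(2) is an equivalence, and so $\Map_g(X,Y)\simeq\Map_g(U_{n-1}X,Z)$.
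\end{proof}

\subsection{Operads in a stable category}

\begin{cor}\label{stable}
Suppose that $\cV$ is stable and $1\le j\le k<m\le k+j$. Let $X,Y\in\Op_m$, let $f\colon U_kX\to U_kY$, and put $g=U_jf$. Let $Q$ be the cofibre of $\Phi LU_kX\to\Phi X$ in the stable category $\Bim_m(U_jX)$, and let $E$ be the spectrum of maps from $Q$ to $g^*\Phi Y$. There is a class in $\pi_{-1}E$ which vanishes if and only if $f$ extends to a map $X\to Y$. If it vanishes, the space of extensions is equivalent to $\Omega^\infty E$.
\end{cor}

\begin{proof}
The functor $\Bim_m(U_jX)\to\Fun(\Sig,\cV)$ is conservative and preserves limits. By Lemma \ref{reflect} it also preserves colimits. So its source is stable. The right hand column of \eqref{square} is therefore $\Omega^\infty$ of a map of spectra with fibre $E$. The class is the image of $f$ under the connecting homomorphism.
\end{proof}

In particular, for operads in spectra or in chain complexes over any commutative ring, $\Map(X,Y)$ is the limit of the tower of spaces $\Map(U_{2^r}X,U_{2^r}Y)$, and every nonempty fibre of a map between consecutive stages is an infinite loop space of bimodule maps.

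\begin{thebibliography}{99}
\bibitem{Ba} S. Barkan, \emph{Arity approximation of $\infty$-operads}, arXiv:2207.07200.
\bibitem{CH1} H. Chu and R. Haugseng, \emph{Enriched $\infty$-operads}, Adv. Math. 361 (2020).
\bibitem{CH2} H. Chu and R. Haugseng, \emph{Homotopy-coherent algebra via Segal conditions}, Adv. Math. 385 (2021).
\bibitem{CM} D.-C. Cisinski and I. Moerdijk, \emph{Dendroidal Segal spaces and $\infty$-operads}, J. Topol. 6 (2013).
\bibitem{DL} A. S. Dubey and Y. L. Liu, \emph{Unital $k$-restricted $\infty$-operads}, arXiv:2407.17444.
\bibitem{DT} J. Ducoulombier and V. Turchin, \emph{Delooping the functor calculus tower}, arXiv:1708.02203.
\bibitem{FTW} B. Fresse, V. Turchin and T. Willwacher, \emph{The rational homotopy of mapping spaces of $E_n$ operads}, arXiv:1703.06123.
\bibitem{GW} F. G\"oppl and M. Weiss, \emph{A spectral sequence for spaces of maps between operads}, Algebr. Geom. Topol. 24 (2024), 1655--1690. Numbering refers to the arXiv version.
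\bibitem{HRS} P. Haine, M. Ramzi and J. Steinebrunner, \emph{Fully faithful functors and pushouts of $\infty$-categories}, arXiv:2503.03916.
\bibitem{He} G. Heuts, \emph{Goodwillie approximations to higher categories}, arXiv:1510.03304.
\bibitem{Ko} J. Kock, \emph{Polynomial functors and trees}, Int. Math. Res. Not. (2011).
\bibitem{KK} M. Krannich and A. Kupers, \emph{$\infty$-operadic foundations for embedding calculus}, arXiv:2409.10991.
\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton, 2009.
\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem{MW} I. Moerdijk and I. Weiss, \emph{Dendroidal sets}, Algebr. Geom. Topol. 7 (2007).
\end{thebibliography}

\end{document}
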